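# Optimal reconstruction systems: the majorization conjecture, local minimizers and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Ruiz and Stojanoff showed that all minimizers of the joint potential of projective reconstruction systems have the same spectrum. They conjectured that this spectrum is least for majorization. We prove the conjecture over $\mathbb R$ and $\mathbb C$, give a formula for the spectrum, and show that all local minimizers are global. Our main result is a sharp quantitative form of the conjecture: the squared distance to the optimal set is at most twice the sum of the gaps in the majorization inequalities. It gives stability of optimal order for the joint potential, and a Paulsen theorem for fusion frames with optimal dependence on the dimension.

## 1. Background and results

Throughout, $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $d\ge2$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_1$ for the $\ell^1$ or trace norm. The vector $\lambda(S)$ lists the eigenvalues of $S=S^*$ in decreasing order. For $x\in\mathbb R^d$, let $K_r(x)$ be the sum of its $r$ largest entries. Majorization $x\prec y$ means $K_r(x)\le K_r(y)$ for all $r$, with equality for $r=d$.

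### 1.1 The problem

Fix ranks $1\le k_i\le d$ with $\sum_{i=1}^m k_i\ge d$, and weights $v_i>0$. A *projective system* is a tuple $\mathcal V=(V_i)$ of $k_i\times d$ matrices such that $V_iV_i^*=v_i^2I$ and $S_{\mathcal V}=\sum V_i^*V_i$ is invertible. A tuple $\mathcal W$ is a *dual* of $\mathcal V$ if $\sum W_i^*V_i=I$. The canonical dual is $\mathcal V^\#=(V_iS_{\mathcal V}^{-1})$.

The joint potential of a dual pair is
$$\operatorname{RSP}(\mathcal V,\mathcal W)=\operatorname{tr}S_{\mathcal V}^2+\operatorname{tr}S_{\mathcal W}^2,$$
and $p_{\mathbf v}$ denotes its minimum. We use the natural metric $\|\mathcal V-\mathcal V'\|^2=\sum\|V_i-V_i'\|^2$, called $d_P$ in the source paper [1].

### 1.2 Previously known results

**The source.** Theorem 6.3 of [1] gives, over $\mathbb C$, a vector $\lambda_{\mathbf v}$ such that the global minimizers of RSP are the pairs $(\mathcal V,\mathcal V^\#)$ with $\lambda(S_{\mathcal V})=\lambda_{\mathbf v}$. It also shows that local minimizers for the pseudometric that compares only the operators $S_{\mathcal V}$ are global. For $d_P$, this is proved only for irreducible systems. Conjecture 7.4 of [1] asserts that $\lambda_{\mathbf v}\prec\lambda(S_{\mathcal V})$ for every $\mathcal V$.

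**Rank one.** When all $k_i=1$, the conjecture is known [2]. Local minimizers of strictly convex potentials are then global, even for completion problems [3].

**Higher rank.** Needham and Shonkwiler [4] excluded spurious local minima of $\operatorname{tr}S_{\mathcal V}^2$ when tight fusion frames exist. The attainable spectra form a convex polytope, the same over both fields [5]. Over $\mathbb C$, moment map theory shows that the map onto this polytope is open [6]. This implicitly gives a local-to-global principle for convex functions of the spectrum, but no explicit estimate.

**Stability.** The Paulsen problem asks how far an $\varepsilon$-nearly equal-norm Parseval frame is from an exact one. After Kwok, Lau, Lee and Ramachandran [7], Hamilton and Moitra [8] bounded the squared distance by $20\varepsilon d^2$. Work of Lau and Ramachandran reaches the optimal order $\varepsilon d$ for vector frames, at least in wide parameter ranges (see [9]). Chindris and Ismaeel [10] extended the $O(\varepsilon d^2)$ bound to blocks with prescribed Frobenius norms, which need not be projective. All these results concern tight targets.

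I cite the literature from memory. I know of no earlier proof of the conjecture, or of the estimates below for general ranks.

### 1.3 Configurations and the optimal spectrum

We work in a more general setting. Fix ranks $1\le k_i\le d$, weights $w_i\ge0$, and a partition of $\{1,\dots,m\}$ into *groups*. A *configuration* is a tuple $P=(P_i)$ of orthogonal projections on $\mathbb F^d$ such that $\operatorname{rank}P_i=k_i$ and the ranges within each group are nested. Configurations form a compact set $X_{\mathbb F}$, and $X_{\mathbb R}\subset X_{\mathbb C}$. Put
$$S_P=\sum w_iP_i,\qquad \lambda(P)=\lambda(S_P),\qquad \tau=\sum w_ik_i,\qquad D(P,Q)^2=\sum w_i\|P_i-Q_i\|^2 .$$

Projective systems correspond to singleton groups, with $w_i=v_i^2$ and $P_i=v_i^{-2}V_i^*V_i$. General groups describe sums of positive matrices with arbitrary prescribed spectra, since each such matrix is a nonnegative combination of nested spectral projections.

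For $0\le r\le d$, let $N_r(P)$ be the set of $\nu\in\{0,\dots,d\}^m$ for which some $r$-dimensional subspace $F\subset\mathbb C^d$ satisfies
$$\dim(F\cap\operatorname{ran}P_i)\ge\nu_i\quad\text{for all }i.$$
Real configurations are complexified here. Define
$$N_r=\bigcap_{P\in X_{\mathbb C}}N_r(P),\qquad \delta_r=\max_{\nu\in N_r}\sum_i w_i\nu_i .$$
The finite sets $N_r$ contain $0$ and depend on neither the weights nor $\mathbb F$. Let $(\hat\delta_r)_{r=0}^d$ be the least concave sequence above $(\delta_r)_{r=0}^d$, and set
$$\lambda^*_r=\hat\delta_r-\hat\delta_{r-1}\qquad(1\le r\le d).\tag{1}$$

For example, take $d=4$, singleton groups, ranks $(3,2,2)$ and unit weights. Then $\delta=(0,2,4,5,7)$ and $\lambda^*=(2,2,\frac32,\frac32)$, in agreement with the last example of [1].

### 1.4 New results

The first theorem improves the main theorem of [1].

**Theorem 1.** Consider projective systems over $\mathbb F$, with $\lambda^*$ given by (1).

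**(a)** Some projective system has spectrum $\lambda^*$, and $\lambda^*\prec\lambda(S_{\mathcal V})$ for all $\mathcal V$. Hence $\lambda_{\mathbf v}=\lambda^*$, and Conjecture 7.4 of [1] holds.

**(b)** Let $f_1,f_2:(0,\infty)\to\mathbb R$ be convex, with $f_2$ strictly increasing. On dual pairs put $J(\mathcal V,\mathcal W)=\operatorname{tr}f_1(S_{\mathcal V})+\operatorname{tr}f_2(S_{\mathcal W})$. The following are equivalent:

- $(\mathcal V,\mathcal W)$ is a $d_P$-local minimizer of $J$;
- $(\mathcal V,\mathcal W)$ is a global minimizer of $J$;
- $\mathcal W=\mathcal V^\#$ and $\lambda(S_{\mathcal V})=\lambda^*$.

**(c)** For every dual pair $(\mathcal V,\mathcal W)$ there is a projective system $\mathcal V'$ with spectrum $\lambda^*$ such that
$$\operatorname{RSP}(\mathcal V,\mathcal W)-p_{\mathbf v}\ \ge\ \frac{3}{d(d^2-1)}\|\mathcal V-\mathcal V'\|^4+\frac{2}{\sum v_i^2}\|\mathcal W-\mathcal V^\#\|^2 .$$
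The exponent $4$ cannot be lowered, and the order $d^{-3}$ cannot be improved.

Theorem 1 follows from two results about arbitrary configurations.

**Theorem 2 (quantitative majorization).** Every $P\in X_{\mathbb F}$ satisfies $\lambda^*\prec\lambda(P)$. Moreover, there is $Q\in X_{\mathbb F}$ with $\lambda(Q)=\lambda^*$ and
$$D(P,Q)^2\le 2\sum_{r=1}^{d-1}\big(K_r(\lambda(P))-K_r(\lambda^*)\big).\tag{2}$$
The constant $2$ is optimal in every dimension.

Let $\Lambda=\{\lambda(P):P\in X_{\mathbb F}\}$.

**Theorem 3 (moving to any attainable spectrum).** For every $P\in X_{\mathbb F}$ and $\mu\in\Lambda$ there is $Q\in X_{\mathbb F}$ with
$$\lambda(Q)=\mu,\qquad D(P,Q)^2\le(d-1)\|\lambda(P)-\mu\|_1 .$$
The exponent and the linear order in $d$ are optimal.

Neither theorem assumes irreducibility or the existence of tight systems. The constants are independent of $m$, the ranks and the weights.

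**Corollary 4.** Suppose all $w_i>0$. Let $\varphi$ be a real function on $\Lambda$, or on $\Lambda\cap(0,\infty)^d$, such that $\varphi(x)<\varphi(y)$ whenever $x\prec y$ and $x\ne y$. The local minimizers of $\varphi(\lambda(P))$ are exactly the configurations with spectrum $\lambda^*$, and they are global. No convexity or continuity of $\varphi$ is needed.

**Corollary 5 (Paulsen problem for fusion frames).** Suppose a projective system with parameters $(k_i),(v_i)$ and operator $I$ exists. Let $0<\varepsilon<1$, and let $\mathcal V$ be any tuple of $k_i\times d$ matrices with
$$(1-\varepsilon)I\le S_{\mathcal V}\le(1+\varepsilon)I,\qquad (1-\varepsilon)v_i^2I\le V_iV_i^*\le(1+\varepsilon)v_i^2I .$$
Then some projective system $\mathcal V'$ with these parameters satisfies $S_{\mathcal V'}=I$ and
$$\|\mathcal V-\mathcal V'\|^2\le3\varepsilon d^2 .$$
The factor $3d^2$ cannot be replaced by any function that is $o(d^2)$.

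In particular, the order $\varepsilon d$ for vector frames does not extend to fusion frames.

### 1.5 Credit for ideas and standard tools

The concave majorant in (1) is a Harder–Narasimhan polygon. Its connection with convex functionals goes back to Atiyah and Bott [11], and the connection between stability of flags and sums of Hermitian matrices is in Klyachko [5]. Lemma 7 is a sharp higher-rank version of the idea of Hamilton and Moitra [8], who control a scaling by the mass it transports. Section 4 uses the standard shifting trick of symplectic geometry. Non-tight optima are handled by the fixed-point equation of Lemma 8.

We use Brouwer's fixed-point theorem, and the fact that projection along a complex projective variety preserves Zariski closed sets. We also use these matrix facts (see [12]):

- **Ky Fan:** $\operatorname{tr}(ES)\le K_r(\lambda(S))$ for every orthogonal projection $E$ of rank $r$.
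- **Weyl:** $A\le B$ implies $\lambda_j(A)\le\lambda_j(B)$ for all $j$.
- **Hoffman–Wielandt:** $\|\lambda(A)-\lambda(B)\|\le\|A-B\|$ for self-adjoint $A,B$.
- If $x\prec y$ are distinct decreasing vectors and $h$ is strictly convex, then $\sum h(x_j)<\sum h(y_j)$.

All optimality claims are proved in Section 6.

## 2. Three lemmas

For an invertible matrix $g$ and an orthogonal projection $A$, let $g\cdot A$ be the orthogonal projection onto $g(\operatorname{ran}A)$. It depends continuously on $g$. This action preserves ranks and inclusions, so $GL_d(\mathbb F)$ acts on $X_{\mathbb F}$.

Call $P$ *generic* if $N_r(P)=N_r$ for all $r$.

**Lemma 6.** Generic configurations are dense in $X_{\mathbb F}$.

*Proof.* By taking ranges, identify $X_{\mathbb C}$ with a product of flag varieties. The conditions $\dim(F\cap\operatorname{ran}P_i)\ge\nu_i$ are rank conditions, so they define a Zariski closed subset of $X_{\mathbb C}\times\mathrm{Gr}(r,\mathbb C^d)$. Its projection
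$$Z_{r,\nu}=\{P:\nu\in N_r(P)\}$$
is Zariski closed. It is a proper subset when $\nu\notin N_r$.

Fix $P\in X_{\mathbb F}$, and let $s$ be the number of groups. Moving each group of $P$ by its own matrix defines a surjective morphism $GL_d(\mathbb C)^s\to X_{\mathbb C}$. The preimage of each proper $Z_{r,\nu}$ therefore lies in the zero set of a nonzero polynomial.

The product of these finitely many polynomials cannot vanish on a nonempty open set of real matrix tuples. Hence there are real tuples arbitrarily close to the identity that move $P$ to a generic configuration. ∎

We will use the following observation. Let $g$ be positive definite and let $A$ be an orthogonal projection. Choose an orthonormal basis $(u_a)$ of $\operatorname{ran}A$ consisting of eigenvectors of $Ag^2A$. The vectors $gu_a$ are mutually orthogonal. Thus
$$z_a=gu_a/\|gu_a\|\tag{3}$$
is an orthonormal basis of $\operatorname{ran}(g\cdot A)$.

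**Lemma 7.** Let $g$ have an orthonormal eigenbasis $e_1,\dots,e_d$ with eigenvalues $0<g_1\le\dots\le g_d$. Let $E_r$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_r)$. If $A$ is an orthogonal projection and $B=g\cdot A$, then
$$\|A-B\|^2\le2\sum_{r=1}^{d-1}\operatorname{tr}E_r(A-B).$$

*Proof.* With the bases in (3),
$$\|A-B\|^2=2\operatorname{rank}A-2\sum_{a,b}|\langle u_a,z_b\rangle|^2\le2\sum_a\big(1-|\langle u_a,z_a\rangle|^2\big).$$
Fix $a$ and write $u=u_a$, $z=z_a$. Put
$$x_j=|\langle u,e_j\rangle|,\qquad y_j=|\langle z,e_j\rangle|=g_jx_j/\|gu\|.$$
Then $x$ and $y$ are unit vectors, $\langle u,z\rangle=\sum x_jy_j$, and $x_jy_l\ge x_ly_j\ge0$ for $j<l$. Use Lagrange's identity and the inequality $(p-q)^2\le p^2-q^2$ for $p\ge q\ge0$:
$$\begin{aligned}
1-|\langle u,z\rangle|^2&=\sum_{j<l}(x_jy_l-x_ly_j)^2\\
&\le\sum_{j<l}(l-j)(x_j^2y_l^2-x_l^2y_j^2)\\
&=\sum_{r=1}^{d-1}\ \sum_{j\le r<l}(x_j^2y_l^2-x_l^2y_j^2)\\
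&=\sum_{r=1}^{d-1}\big(\|E_ru\|^2-\|E_rz\|^2\big).
\end{aligned}$$
Summing over $a$ proves the lemma. ∎

**Lemma 8.** For every $P\in X_{\mathbb F}$ and $t>0$ there is $Q\in X_{\mathbb F}$ with $Q=e^{-tS_Q}\cdot P$.

*Proof.* The map $H\mapsto S_{e^{-tH}\cdot P}$ is a continuous self-map of the compact convex set of positive semidefinite matrices over $\mathbb F$ with trace $\tau$. By Brouwer's theorem it has a fixed point $H$. Take $Q=e^{-tH}\cdot P$. ∎

## 3. Proof of Theorem 2

**Step 1: the lower bound.** Fix $P$ and $r$. Choose $\nu\in N_r$ attaining $\delta_r$, and a subspace $F$ witnessing $\nu\in N_r(P)$. Let $E$ be the orthogonal projection onto $F$. By Ky Fan's inequality,
$$K_r(\lambda(P))\ge\sum_iw_i\operatorname{tr}(EP_i)\ge\sum_iw_i\dim(F\cap\operatorname{ran}P_i)\ge\delta_r .$$
The left side is concave in $r$, so
$$K_r(\lambda(P))\ge\hat\delta_r\qquad(0\le r\le d).\tag{4}$$
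Since $\delta_0=0$ and $\delta_d=\tau$, this forces $\hat\delta_0=0$ and $\hat\delta_d=\tau$. Therefore $K_r(\lambda^*)=\hat\delta_r$ and $\lambda^*\prec\lambda(P)$.

**Step 2: construction of $Q$ for generic $P$.** For each positive integer $n$, Lemma 8 gives a configuration $Q^{(n)}$ with
$$Q^{(n)}=g^{(n)}\cdot P,\qquad g^{(n)}=\exp(-nS_{Q^{(n)}}).$$
Let $\mu^{(n)}=\lambda(Q^{(n)})$. Choose a corresponding ordered orthonormal eigenbasis of $S_{Q^{(n)}}$, and let $E_r^{(n)}$ project onto the span of its first $r$ vectors.

The eigenvalues of $g^{(n)}$ are nondecreasing along this basis. Apply Lemma 7 to each $P_i$, sum with weights $w_i$, and use Ky Fan's inequality:
$$D(P,Q^{(n)})^2\le2\sum_{r=1}^{d-1}\operatorname{tr}E_r^{(n)}(S_P-S_{Q^{(n)}})\le2\sum_{r=1}^{d-1}\big(K_r(\lambda(P))-K_r(\mu^{(n)})\big).\tag{5}$$

Let $(u^{(n)}_{ia})_a$ and $(z^{(n)}_{ia})_a$ be the bases (3) for $P_i$ and $g^{(n)}$. Pass to a subsequence along which $Q^{(n)}$, all $E_r^{(n)}$ and all these vectors converge. Call the limits $Q$, $E_r$, $u_{ia}$ and $z_{ia}$, and put $\mu=\lambda(Q)$. Then $(u_{ia})_a$ and $(z_{ia})_a$ are orthonormal bases of $\operatorname{ran}P_i$ and $\operatorname{ran}Q_i$, and $\operatorname{tr}(E_rS_Q)=K_r(\mu)$.

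**Step 3: $\mu=\lambda^*$.** Suppose $\mu_r>\mu_{r+1}$. For any unit vector $u$,
$$\|E_r^{(n)}g^{(n)}u\|\le e^{-n\mu_r^{(n)}},\qquad \|g^{(n)}u\|\ge e^{-n\mu_{r+1}^{(n)}}\|(I-E_r^{(n)})u\|.$$
Consequently
$$\|E_r^{(n)}z_{ia}^{(n)}\|\,\|(I-E_r^{(n)})u_{ia}^{(n)}\|\le e^{-n(\mu_r^{(n)}-\mu_{r+1}^{(n)})}\longrightarrow0 .$$
So for each $i$ and $a$, either $E_rz_{ia}=0$ or $u_{ia}\in\operatorname{ran}E_r$. It follows that
$$\operatorname{tr}(E_rQ_i)=\sum_a\|E_rz_{ia}\|^2\le\#\{a:u_{ia}\in\operatorname{ran}E_r\}\le\dim(\operatorname{ran}E_r\cap\operatorname{ran}P_i).$$
The dimensions on the right form a vector in $N_r(P)$, and $N_r(P)=N_r$ because $P$ is generic. Summing with weights gives $K_r(\mu)\le\delta_r\le\hat\delta_r$.

Thus $K_r(\mu)\le\hat\delta_r$ at $r=0$, at $r=d$, and whenever $\mu_r>\mu_{r+1}$. Between consecutive such indices, $K_r(\mu)$ is affine in $r$ and $\hat\delta_r$ is concave. The inequality therefore holds for all $r$. Together with (4) applied to $Q$, this gives $\mu=\lambda^*$. Passing to the limit in (5) proves (2) for generic $P$.

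**Step 4: arbitrary $P$.** By Lemma 6, $P$ is a limit of generic configurations. A subsequence of the corresponding configurations $Q$ converges. The equation $\lambda(Q)=\lambda^*$ and inequality (2) both pass to the limit. ∎

## 4. Proofs of Theorem 3 and Corollary 4

Let $\mu\in\mathbb R^d$ be any decreasing vector with sum $\tau$. Enlarge the data by one new group $R_1\le\dots\le R_{d-1}$, where $R_j$ has rank $j$ and weight
$$\omega_j=\mu_{d-j}-\mu_{d-j+1}\ge0 .$$
The matrix $B_R=\sum\omega_jR_j$ has eigenvalues $\mu_1-\mu_l$ for $1\le l\le d$. As $R$ varies, $\mu_1I-B_R$ runs through all self-adjoint matrices over $\mathbb F$ with spectrum $\mu$. The enlarged configuration $(P,R)$ has operator $S_P+B_R$, whose trace is $d\mu_1$.

Hence $\mu\in\Lambda$ if and only if some enlarged configuration has operator $\mu_1I$. By Theorem 2, this holds if and only if the enlarged optimal spectrum is $(\mu_1,\dots,\mu_1)$. By (1), that is equivalent to
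$$\tilde\delta_r\le r\mu_1\qquad(0\le r\le d),$$
where tildes refer to the enlarged data. The sets $\tilde N_r$ do not depend on $\mu$, so this is a finite system of affine inequalities in $\mu$. We have recovered the known fact that $\Lambda$ is convex.

**Proof of Theorem 3.** Let $\mu\in\Lambda$ and $x=\lambda(P)-\mu$. Choose $R$ so that $\mu_1I-B_R=\operatorname{diag}(\mu)$ in an ordered eigenbasis of $S_P$. Then $S_P+B_R$ has eigenvalues $\mu_1+x_j$.

Apply Theorem 2 to $(P,R)$. It gives $(Q,R')$ with $S_Q+B_{R'}=\mu_1I$, so $\lambda(Q)=\mu$. Dropping the new group from the left side of (2), we get
$$D(P,Q)^2\le2\sum_{r=1}^{d-1}K_r(x).$$
Since $\sum x_j=0$, each $K_r(x)$ is at most $\|x\|_1/2$. ∎

**Proof of Corollary 4.** Configurations with spectrum $\lambda^*$ are global minimizers by Theorem 2.

Suppose $\lambda(P)\ne\lambda^*$. For $0<s\le1$ put $\mu^s=(1-s)\lambda(P)+s\lambda^*$. This vector lies in $\Lambda$ by convexity. It satisfies $\mu^s\prec\lambda(P)$ and $\mu^s\ne\lambda(P)$. Its entries are positive if those of $\lambda(P)$ are, because $\lambda_d^*\ge\lambda_d(P)$.

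Theorem 3 gives configurations $P^s$ with
$$\lambda(P^s)=\mu^s,\qquad D(P,P^s)^2\le s(d-1)\|\lambda(P)-\lambda^*\|_1 .\tag{6}$$
Thus $P^s\to P$ as $s\to0$, while $\varphi(\lambda(P^s))<\varphi(\lambda(P))$. So $P$ is not a local minimizer. ∎

## 5. Proofs of Theorem 1 and Corollary 5

From now on the groups are singletons and $w_i=v_i^2$.

**Lemma 9.** Let $\mathcal V$ be a projective system with configuration $P$, and let $Q$ be a configuration with $S_Q$ invertible. Some projective system $\mathcal V'$ with configuration $Q$ satisfies $\|\mathcal V-\mathcal V'\|\le D(P,Q)$. Every projective system $\mathcal V'$ with configuration $Q$ satisfies $\|\mathcal V-\mathcal V'\|\ge D(P,Q)/2$.

*Proof.* The matrix $U=V_i^*/v_i$ is an isometry onto $\operatorname{ran}P_i$. Choose an isometry $U'$ onto $\operatorname{ran}Q_i$. After multiplying $U'$ on the right by a unitary, we may assume that $C=U^*U'$ is positive semidefinite. Since $C\le I$,
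$$\|U-U'\|^2=2k_i-2\operatorname{tr}C\le2k_i-2\operatorname{tr}C^2=\|P_i-Q_i\|^2 .$$
Take $V_i'=v_iU'^*$ and sum over $i$. The second claim follows from $\|UU^*-U'U'^*\|\le2\|U-U'\|$, which holds for any two isometries. ∎

**Proof of Theorem 1(a).** Since $\sum k_i\ge d$, some $S_P$ is invertible. Then $\lambda^*\prec\lambda(P)$ gives $\lambda_d^*>0$. So configurations with spectrum $\lambda^*$ come from projective systems, and Theorem 2 gives the first sentence of (a). The identity $\lambda_{\mathbf v}=\lambda^*$ follows from (b) with $f_1(t)=f_2(t)=t^2$.

**Proof of Theorem 1(b).** Let $T_{\mathcal V}$ be the matrix obtained by stacking the $V_i$. The duals of $\mathcal V$ are given by $T_{\mathcal W}=T_{\mathcal V}S_{\mathcal V}^{-1}+Z$ with $Z^*T_{\mathcal V}=0$. For these,
$$S_{\mathcal W}=S_{\mathcal V}^{-1}+Z^*Z,\qquad \|Z\|=\|\mathcal W-\mathcal V^\#\|.\tag{7}$$

If $Z\ne0$, then $\operatorname{tr}f_2(S_{\mathcal V}^{-1}+s^2Z^*Z)$ is strictly increasing for $s\ge0$. Indeed, every eigenvalue is nondecreasing in $s$, and their sum is strictly increasing. Replacing $Z$ by $sZ$ with $s<1$ shows that a local minimizer has $\mathcal W=\mathcal V^\#$.

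The function $h(t)=f_1(t)+f_2(1/t)$ is strictly convex, because $1/t$ is strictly convex and $f_2$ is convex and strictly increasing. Hence
$$J(\mathcal V,\mathcal W)\ge J(\mathcal V,\mathcal V^\#)=\sum_j h(\lambda_j(S_{\mathcal V}))\ge\sum_j h(\lambda_j^*).$$
Equality holds throughout exactly when $\mathcal W=\mathcal V^\#$ and $\lambda(S_{\mathcal V})=\lambda^*$. This identifies the global minimizers.

If $\lambda(S_{\mathcal V})\ne\lambda^*$, use Lemma 9 to lift the configurations in (6) to systems $\mathcal V^s\to\mathcal V$. Then $(\mathcal V^s)^\#\to\mathcal V^\#$ and $J(\mathcal V^s,(\mathcal V^s)^\#)<J(\mathcal V,\mathcal V^\#)$. So every local minimizer is global.

**Proof of Theorem 1(c).** Put $\lambda=\lambda(S_{\mathcal V})$, $x=\lambda-\lambda^*$ and $G_r=x_1+\dots+x_r$. By (a), $G_r\ge0$ and $G_d=0$. Summation by parts gives
$$\|\lambda\|^2-\|\lambda^*\|^2=\|x\|^2+2\sum_{r<d}(\lambda_r^*-\lambda_{r+1}^*)G_r\ge\|x\|^2 .$$
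By (7), majorization, and $S_{\mathcal V}\le(\sum v_i^2)I$,
$$\operatorname{tr}S_{\mathcal W}^2\ge\operatorname{tr}S_{\mathcal V}^{-2}+2\operatorname{tr}(S_{\mathcal V}^{-1}Z^*Z)\ge\sum_j(\lambda_j^*)^{-2}+\frac{2\|Z\|^2}{\sum v_i^2}.$$
Adding the two estimates, we obtain
$$\operatorname{RSP}(\mathcal V,\mathcal W)-p_{\mathbf v}\ge\|x\|^2+\frac{2\|Z\|^2}{\sum v_i^2}.$$

Theorem 2 and Lemma 9 give $\mathcal V'$ with spectrum $\lambda^*$ and
$$\|\mathcal V-\mathcal V'\|^2\le2\sum_{r<d}G_r=\sum_j(d+1-2j)x_j\le\sqrt{\frac{d(d^2-1)}3}\,\|x\|.$$
The equality uses $\sum x_j=0$, and the last step is Cauchy–Schwarz. Squaring and substituting proves (c). ∎

**Proof of Corollary 5.** The existence hypothesis gives $\sum v_i^2k_i=d$. Define a projective system by $\tilde V_i=v_i(V_iV_i^*)^{-1/2}V_i$.

Each of the $k_i$ singular values $\sigma$ of $V_i$ satisfies $|\sigma^2-v_i^2|\le\varepsilon v_i^2$, and hence $|\sigma-v_i|\le\varepsilon v_i$. Therefore
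$$\|\mathcal V-\tilde{\mathcal V}\|^2\le\varepsilon^2d\le\varepsilon d,\qquad \|S_{\tilde{\mathcal V}}-I\|_1\le\|S_{\tilde{\mathcal V}}-S_{\mathcal V}\|_1+\|S_{\mathcal V}-I\|_1\le2\varepsilon d .$$
Theorem 3 and Lemma 9 give a projective system $\mathcal V'$ with $S_{\mathcal V'}=I$ and $\|\tilde{\mathcal V}-\mathcal V'\|^2\le2\varepsilon d(d-1)$. By the triangle and Cauchy–Schwarz inequalities,
$$\|\mathcal V-\mathcal V'\|^2\le\varepsilon d\big(1+\sqrt{2(d-1)}\big)^2\le3\varepsilon d^2 .\qquad∎$$

## 6. Sharpness

All three examples work over both fields.

### 6.1 The constant in Theorem 2

Take $d$ lines with weights $w=(2,\dots,2,1,1)$. Any $r$ lines lie in an $r$-dimensional subspace, and such a subspace contains at most $r$ independent lines. So $\delta_r=K_r(w)$ and $\lambda^*=w$.

Let $P$ consist of the lines spanned by $e_1,\dots,e_{d-1},e_{d-1}$. Then $\lambda(P)=(2,\dots,2,0)$, and the right side of (2) equals $2$. Since $P_ie_d=0$ for all $i$, every $Q$ with spectrum $\lambda^*$ satisfies
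$$D(P,Q)^2=2\sum_i w_i\operatorname{tr}\big(Q_i(I-P_i)\big)\ge2\langle S_Qe_d,e_d\rangle\ge2 .$$
Thus the constant in (2) cannot be lowered.

### 6.2 The exponents

Take $d=2$ and four lines with unit weights, so that $\lambda^*=(2,2)$. For small $\theta>0$, let $P$ consist of the lines spanned by $(\cos\theta,\sin\theta)$, $(\cos\theta,-\sin\theta)$, $e_2$ and $e_2$. Then
$$\lambda(P)=(2+2\sin^2\theta,\ 2-2\sin^2\theta).$$
So $\|\lambda(P)-\lambda^*\|_1=O(\theta^2)$. For a corresponding system, $\operatorname{RSP}(\mathcal V,\mathcal V^\#)-p_{\mathbf v}=O(\theta^4)$, because the linear Taylor terms cancel.

Suppose $S_Q=2I$. Then $Q_1+Q_2-I=-(Q_3+Q_4-I)$. Taking squared norms gives $\operatorname{tr}Q_1Q_2=\operatorname{tr}Q_3Q_4$, and so $\|Q_1-Q_2\|=\|Q_3-Q_4\|$. Since $P_3=P_4$, the triangle inequality gives
$$\sqrt2\sin2\theta=\|P_1-P_2\|\le\sum_{i=1}^4\|P_i-Q_i\|\le2D(P,Q).$$
The distance to the optimal set is therefore at least a constant times $\theta$. By Lemma 9, the same holds for systems. Hence the power $2$ of the distance in Theorem 3 and the power $4$ in Theorem 1(c) cannot be lowered, even with constants depending on all parameters.

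### 6.3 The dependence on the dimension

We use quadruples of projections with scalar sum. These are classical [13], and the construction below is by spatial and Naimark complements as in [14]. We prove the two facts we need.

**Fact 1.** For each $k\ge0$ there are four projections of rank $k$ on $\mathbb F^{2k+1}$ with sum $\frac{4k}{2k+1}I$.

*Proof.* The case $k=0$ is trivial. Given such projections for $k$, let $U_i$ be isometries onto their kernels, and put $T=[U_1\ U_2\ U_3\ U_4]$. Then $TT^*=\beta I$ with $\beta=4-\frac{4k}{2k+1}>2$.

The matrix $I-T^*T/\beta$ is a projection of rank $2k+3$, with diagonal blocks $(1-1/\beta)I_{k+1}$. Write it as $Y^*Y$, where $Y=[Y_1\ Y_2\ Y_3\ Y_4]$ and $YY^*=I_{2k+3}$. The matrices $(1-1/\beta)^{-1}Y_iY_i^*$ are projections of rank $k+1$ with scalar sum. The trace determines the scalar. ∎

**Fact 2.** Let $d=2k+1\ge3$. If four projections $Q_i$ of rank $k$ have sum $(2-2/d)I$, then $\lambda_j(Q_1+Q_2)=2-2j/d$ for all $j$.

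*Proof.* Let $a=\lambda(Q_1+Q_2)$ and $b=\lambda(Q_3+Q_4)$, and set $a_0=b_0=2$. Write $Q_i=U_iU_i^*$ with $U_i$ an isometry. The Gram matrix of $[U_1\ U_2]$ has eigenvalues $1\pm\sigma$, where $\sigma$ runs over the singular values of $U_1^*U_2$. The matrix $Q_1+Q_2$ has these eigenvalues and one further zero. Thus $a_j+a_{d-j}=2$ for $0\le j\le d$, and likewise for $b$.

The hypothesis gives $a_j+b_{d+1-j}=2-2/d$ for $1\le j\le d$. Hence $a_j=b_{j-1}-2/d$ and, symmetrically, $b_j=a_{j-1}-2/d$. Induction on $j$ finishes the proof. ∎

Now let $d=4n+1$ with $n\ge1$. Take four subspaces of dimension $2n$ with unit weights. By Fact 1, $\lambda^*=(\alpha,\dots,\alpha)$ with $\alpha=2-2/d$.

On $\mathbb F^{2n+1}\oplus\mathbb F^{2n}$ define $P_i=A_i\oplus C_i$. Here $(A_i)$ is the quadruple of Fact 1 with $k=n$, $C_1=C_2$ is a projection of rank $n$, and $C_3=C_4=I-C_1$. The eigenvalues of $S_P$ are $2$ and $2-\frac2{2n+1}$. So $x=\lambda(P)-\lambda^*$ satisfies
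$$\max_j|x_j|=2/d,\qquad \|x\|_1\le2,\qquad \|x\|^2\le4/d.\tag{8}$$

The $n$ largest eigenvalues of $P_1+P_2$ equal $2$. For every $Q$ with spectrum $\lambda^*$, Fact 2 and the Hoffman–Wielandt inequality give
$$2D(P,Q)^2\ge\|P_1+P_2-Q_1-Q_2\|^2\ge\sum_{j=1}^n\Big(\frac{2j}d\Big)^2\ge\frac{4n^3}{3d^2}.$$
Let $\mathcal V$ be a system with configuration $P$. Using $n\ge d/5$ and Lemma 9, we find that all optimal $Q$ and $\mathcal V'$ satisfy
$$D(P,Q)^2\ge\frac d{200},\qquad \|\mathcal V-\mathcal V'\|^2\ge\frac d{800}.\tag{9}$$

The remaining optimality claims follow.

**Theorem 3.** By (8) and (9), $D(P,Q)^2\ge\frac d{400}\|x\|_1$. So linear growth in $d$ is necessary.

**Theorem 1(c).** All entries of $\lambda(P)$ and $\lambda^*$ lie in $[4/3,2]$, where the second derivative of $t^2+t^{-2}$ is at most $4$. Since $\sum x_j=0$, Taylor's theorem gives
$$\operatorname{RSP}(\mathcal V,\mathcal V^\#)-p_{\mathbf v}\le2\|x\|^2\le8/d .$$
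On the other hand, $\|\mathcal V-\mathcal V'\|^4\ge d^2/800^2$. So in these dimensions the coefficient of $\|\mathcal V-\mathcal V'\|^4$ must be $O(d^{-3})$.

**Corollary 5.** Rescale all systems by $\alpha^{-1/2}$. By (8), the hypotheses hold with $\varepsilon=1/(d-1)$. By (9), the squared distance to every projective system with operator $I$ is at least $d/1600\ge\varepsilon d^2/2000$. So the order $d^2$ is necessary. ∎

## References

1. P. Massey, M. Ruiz, D. Stojanoff, *Duality in reconstruction systems*, arXiv (July 2010). Numbering refers to this version.
2. P. Massey, M. Ruiz, *Minimization of convex functionals over frame operators*, Adv. Comput. Math. (2010).
3. P. Massey, N. Rios, D. Stojanoff, *Frame completions with prescribed norms: local minimizers and applications*, Adv. Comput. Math. (2018).
4. T. Needham, C. Shonkwiler, *Fusion frame homotopy and tightening fusion frames by gradient descent*, J. Fourier Anal. Appl. (2023).
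5. A. Klyachko, *Stable bundles, representation theory and Hermitian operators*, Selecta Math. (1998); W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. AMS (2000).
6. R. Sjamaar, *Convexity properties of the moment mapping re-examined*, Adv. Math. (1998); F. Knop, *Convexity of Hamiltonian manifolds*, J. Lie Theory (2002).
7. T. C. Kwok, L. C. Lau, Y. T. Lee, A. Ramachandran, *The Paulsen problem, continuous operator scaling, and smoothed analysis*, STOC (2018).
8. L. Hamilton, A. Moitra, *The Paulsen problem made simple*, Israel J. Math. (2021).
9. A. Ramachandran, *Geodesic convex analysis of group scaling for the Paulsen problem and the tensor normal model*, PhD thesis, Waterloo (2021).
10. C. Chindris, J. Ismaeel, *A quiver invariant theoretic approach to radial isotropy and the Paulsen problem for matrix frames*, SIAM J. Appl. Algebra Geom. (2022).
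11. M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. A (1983).
12. R. Bhatia, *Matrix Analysis*, Springer (1997); A. Marshall, I. Olkin, *Inequalities: Theory of Majorization and Its Applications*, Academic Press (1979).
13. S. Kruglyak, V. Rabanovich, Yu. Samoilenko, *On sums of projections*, Funct. Anal. Appl. (2002).
14. P. Casazza, M. Fickus, D. Mixon, Y. Wang, Z. Zhou, *Constructing tight fusion frames*, Appl. Comput. Harmon. Anal. (2011).
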